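\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cl}[1]{\overline{#1}}

\title{On the regularity of cellular-compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tkachuk and Wilson call a space {\em cellular-compact} if, whenever a disjoint family
of non-empty open sets is given in it, a single compact set meets them all.
We give a short and direct proof of the following results of Juh\'asz, Soukup and Szentmikl\'ossy:
\begin{enumerate}[(1)]
\item a $T_2$ space of countable closed pseudocharacter whose countable strongly discrete
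subsets have countably compact closures is $T_3$, first countable, and countably compact;
\item among first countable cellular-compact spaces $T_2$ implies $T_3$, so the bound
$|X|\le 2^\omega$ of Tkachuk and Wilson needs only $T_2$.
\end{enumerate}
Regularity is obtained first, from one explicitly defined family of open sets.
The proof uses no recursive construction.
\end{abstract}

\maketitle

\section{Introduction}

A family of pairwise disjoint non-empty open sets is called {\em cellular}. Following \cite{TW},
a space is {\em cellular-compact} if each of its cellular families admits a compact set that meets
every member of the family. A set is {\em strongly discrete (SD)} if its points can be
given pairwise disjoint neighborhoods.

Tkachuk and Wilson \cite[Theorem 4.13]{TW} showed that $|X|\le 2^\omega$ for every first countable
cellular-compact $T_3$ space $X$. They left open the following problem, which we paraphrase.

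\smallskip
\noindent{\sc Question 5.1} {\em Does this bound survive if $T_3$ is weakened to $T_2$?}
\smallskip

Bella \cite{B} settled the case of Urysohn spaces. Juh\'asz, Soukup and Szentmikl\'ossy
then solved the problem by showing that the $T_2$ spaces in question are automatically $T_3$.
They derived this from the following result, \cite[Theorem 2.7]{JSS}.

\begin{theorem}\label{tm:JSS}
If all countable SD subsets of a $T_2$ space $X$ of countable closed pseudocharacter
have countably compact closures, then $X$ is $T_3$, first countable, and countably compact.
\end{theorem}

Recently Fernandes and Messias \cite{FM} extended the cardinality bound to a wider class of $T_2$
spaces, by an elementary submodel argument that does not address regularity.

The proof in \cite{JSS} begins with countable compactness. Its obstacle is that an
infinite set in a $T_2$ space need not have an infinite SD subset. This is overcome by
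introducing {\em fluffy} sets, whose points lie in the closures of pairwise disjoint open sets, and
by extracting an infinite fluffy subset from any infinite set
\cite[Lemma 2.2 and Theorem 2.3]{JSS}. The extraction is a recursion, and a second recursion
\cite[Lemma 2.4]{JSS} serves to place fluffy sets in the closures of SD sets. Regularity and
first countability come last, as consequences of countable compactness.

We go in the opposite direction, and then there is nothing to extract. A decreasing sequence of
neighborhoods cuts the space around a point into disjoint open ``rings''. The points that could
spoil regularity there already lie in the closures of these rings, and this gives
regularity and first countability in one step. Once the space is $T_3$, the
obstacle to countable compactness has disappeared.

Some ingredients are borrowed. Rings are used in \cite[Lemma 1]{B} to produce disjoint local
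$\pi$-bases in first countable spaces. Lemma \ref{lm:catch} below is a version of
\cite[Lemma 2]{B} and \cite[Lemma 2.6]{JSS}, and shares their idea of splitting each member of a
cellular family into smaller open sets. Part (ii) of Lemma \ref{lm:rings} is standard.
Our contribution is the use of the {\em closures} of the rings, through part (i) of
that lemma, which replaces both recursions and allows the order of the proof to be reversed.

We write $\cl{A}$ for the closure of $A$ in the whole space. Countably compact subsets are not
assumed to be closed.

\section{When countable closed pseudocharacter implies $T_3$}

Throughout this section $X$ is a $T_2$ space of {\em countable closed pseudocharacter}. This means that each
point has countably many open neighborhoods whose closures have only that point in common. Passing to
finite intersections, we fix for every $x\in X$ open neighborhoods
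$V_0(x)\supset V_1(x)\supset\cdots$ of $x$ with $\bigcap_{n<\omega}\cl{V_n(x)}=\{x\}$.

\begin{definition}
The {\em rings} around $x$ are the sets
\[
R_n(x)=V_n(x)\setminus\cl{V_{n+1}(x)}\qquad(n<\omega).
\]
\end{definition}

The rings around a given point are open and pairwise disjoint; some of them may be empty.

\begin{lemma}\label{lm:rings}
Let $x\in X$.
\begin{enumerate}[(i)]
\item $\cl{V_k(x)}\setminus\{x\}\subset\bigcup_{n\ge k}\cl{R_n(x)}$ for every $k<\omega$.
\item A countably compact set $K$ that meets every $\cl{V_k(x)}$ contains $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $y\in\cl{V_k(x)}\setminus\{x\}$, take the largest $n\ge k$ with $y\in\cl{V_n(x)}$. Then
$y\in\cl{V_n(x)}\setminus\cl{V_{n+1}(x)}\subset\cl{R_n(x)}$.

(ii) The sets $K\cap\cl{V_k(x)}$ are non-empty, decreasing, and closed in $K$. So they have a common
point, which can only be $x$.
\end{proof}

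We shall work with the following property of $X$.
\begin{equation}\tag{$*$}
\parbox{0.82\textwidth}{For every countable cellular family, some countably compact subset of $X$
meets all of its members.}
\end{equation}
Cellular-compact spaces obviously satisfy $(*)$. So do the spaces of Theorem \ref{tm:JSS}: choose one
point from each member of the family, and take the closure of the resulting SD set. Thus $(*)$ lets us treat
both cases together. (Without the restriction to countable families, $(*)$ defines the
cellular-countably-compact spaces, whose relation to countable compactness is studied in
\cite{AGW}. We claim no novelty for this form of the hypothesis.)

\begin{lemma}\label{lm:catch}
Suppose that $X$ satisfies $(*)$. Let $N\subset\omega$, let the open sets $G_n$ $(n\in N)$ be pairwise
disjoint, and let $x_n\in\cl{G_n}$. Then some countably compact set $K$ contains all the points $x_n$.
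\end{lemma}

\begin{proof}
If $x_n$ is isolated, then $x_n\in G_n$ and we put $\mc U_n=\{\{x_n\}\}$. Otherwise let $\mc U_n$
consist of the non-empty sets of the form $G_n\cap R_m(x_n)$. The family $\bigcup_{n\in N}\mc U_n$
is countable and cellular, so by $(*)$ a countably compact set $K$ meets all of its members. In particular,
$K$ contains every isolated $x_n$.

Let $x_n$ be non-isolated and let $k<\omega$. The non-empty open set $G_n\cap V_k(x_n)$ has a point other
than $x_n$, so by Lemma \ref{lm:rings}(i) it meets $R_m(x_n)$ for some $m\ge k$. Then $K$ meets
$G_n\cap R_m(x_n)\subset V_k(x_n)$. As $k$ was arbitrary, $x_n\in K$ by Lemma \ref{lm:rings}(ii).
\end{proof}

By the remarks following $(*)$, our main result includes Theorem \ref{tm:JSS}.

\begin{theorem}\label{tm:main}
A $T_2$ space $X$ of countable closed pseudocharacter that satisfies $(*)$ is $T_3$, first countable,
and countably compact.
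\end{theorem}

\begin{proof}
Let $U$ be an open neighborhood of a point $p$. Pick $x_n\in\cl{R_n(p)}\setminus U$ for every $n$
for which this is possible. By Lemma \ref{lm:catch}, all these points lie in a countably compact set $K$.
The set $K\setminus U$ is also countably compact and does not contain $p$, so by Lemma \ref{lm:rings}(ii)
it misses some $\cl{V_k(p)}$. Since $\cl{R_n(p)}\subset\cl{V_k(p)}$ for $n\ge k$, no point $x_n$
with $n\ge k$ was picked. Hence Lemma \ref{lm:rings}(i) gives
\[
\cl{V_k(p)}\subset\{p\}\cup\bigcup_{n\ge k}\cl{R_n(p)}\subset U.
\]
This proves that $X$ is both $T_3$ and first countable.

Now suppose that a set $A=\{a_n:n<\omega\}$ of distinct points has no accumulation point.
By regularity, each $a_n$ has an open neighborhood $O_n$ with $\cl{O_n}\cap A=\{a_n\}$. The open sets
$G_n=O_n\setminus\bigcup_{j<n}\cl{O_j}$ are pairwise disjoint and $a_n\in G_n$.
By Lemma \ref{lm:catch}, $A$ lies in a countably compact set, so it has an accumulation point after all.
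This contradiction shows that $X$ is countably compact.
\end{proof}

A first countable $T_2$ space has countable closed pseudocharacter, as any countable local base
shows. We therefore recover the answer to Question 5.1 given in \cite{JSS}.

\begin{corollary}
If a $T_2$ space $X$ is first countable and cellular-compact, then $X$ is $T_3$ and $|X|\le 2^\omega$.
\end{corollary}

\begin{proof}
Theorem \ref{tm:main} shows that $X$ is $T_3$. As in \cite{JSS}, the bound then follows from
\cite[Theorem 4.13]{TW}, which states that first countable cellular-compact $T_3$ spaces have at most
$2^\omega$ points.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AGW} O. T. Alas, L. E. Guti\'errez-Dom\'inguez and R. G. Wilson,
{\em When is a cellular-countably-compact space, countably compact?},
Rev. Real Acad. Cienc. Exactas Fis. Nat. Ser. A-Mat. 117 (2023), Article 163.

\bibitem{B} A. Bella, {\em On cellular-compact and related spaces},
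Topology Appl. 281 (2020), Article 107203; arXiv:1910.10445.

\bibitem{FM} G. Fernandes and J. M. Maciel Messias,
{\em Cardinality bounds for Hausdorff SDL spaces}, preprint (2026), arXiv:2609.00599.

\bibitem{JSS} I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy,
{\em On cellular-compact spaces}, arXiv:1910.14483 (2019).

\bibitem{TW} V. V. Tkachuk and R. G. Wilson,
{\em Cellular-compact spaces and their applications},
Acta Math. Hungar. 159 (2019), 674--688.

\end{thebibliography}

\end{document}
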